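\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{add}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\DD{\mathbb D}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\DeclareMathOperator{\dft}{def}

\begin{document}
\title[Bundles without conjugate points]{On bundles that admit fiberwise metrics without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Farrell and Gogolev proved that the fiberwise sphere bundle of a fiber homotopically trivial, negatively curved bundle is topologically trivial. We remove the curvature assumption: it is enough that the fibers have no conjugate points and have Gromov hyperbolic fundamental group. Divergence of geodesic rays is not assumed. We also treat nonpositively curved fibers with isolated flats. In both cases the fiberwise disc bundle is trivial as well, and the bundle itself becomes trivial after multiplication by a disc whose dimension does not depend on the base.
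\end{abstract}
\maketitle

\section{Bundles without conjugate points}

\subsection{The results}
Throughout the paper $X$ is a finite simplicial complex or a closed manifold, and $p\colon E\to X$ is a smooth bundle whose fibers $M_b$, $b\in X$, are closed connected manifolds of dimension $n\ge2$. A {\it fiberwise metric} is a family of Riemannian metrics on the fibers which is continuous in the $C^\infty$ topology. We write $T^v\to E$ for the tangent bundle along the fibers. Its unit sphere and unit disc bundles $SE\subset DE$ are regarded as bundles over $X$. A bundle is {\it topologically trivial} if it is homeomorphic over $X$ to a product. A map $q\colon E\to M$ is a {\it fiber homotopy trivialization} if its restriction to every fiber is a homotopy equivalence.

Suppose that $E$ has a negatively curved fiberwise metric. Farrell and Gogolev \cite[Theorems 1.3 and 1.5]{FG} showed that $SE\to X$ is then topologically trivial, provided that $X$ is simply connected or that $E$ has a fiber homotopy trivialization. We prove that the sign of the curvature plays no role.

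\begin{theorem}\label{thm_sc}
Assume that $X$ is simply connected, that the fibers of $E$ have Gromov hyperbolic fundamental group, and that $E$ admits a fiberwise metric without conjugate points. Then $SE\to X$ and $DE\to X$ are topologically trivial.
\end{theorem}

The fibers in Theorem~\ref{thm_sc} are aspherical and their fundamental group has trivial center. The proof of \cite[Proposition 1.4]{FG} uses nothing else, and it gives a fiber homotopy trivialization with values in one of the fibers. Thus Theorem~\ref{thm_sc} follows from the next result.

\begin{theorem}\label{thm_main}
Let $E$ be equipped with a fiberwise metric, let $M$ be a closed Riemannian manifold, and let $q\colon E\to M$ be a fiber homotopy trivialization. Assume one of the following.
\begin{enumerate}
\item[(H)] The manifold $M$ and all fibers have no conjugate points, and $\pi_1M$ is Gromov hyperbolic.
\item[(F)] The manifold $M$ and all fibers are nonpositively curved, and the universal cover of $M$ has isolated flats.
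\end{enumerate}
Then there is a homeomorphism of pairs $(DE,SE)\to X\times(DM,SM)$ over $X$.
\end{theorem}

For nonpositively curved $M$, having isolated flats is equivalent to $\pi_1M$ being hyperbolic relative to virtually abelian subgroups of rank at least two \cite[Theorem 1.2.1]{HK}. Examples are obtained by gluing or closing the cusps of hyperbolic manifolds.

Farrell and Ontaneda conjectured that a negatively curved bundle over a simply connected base is itself topologically trivial \cite[Conjecture 1.1]{FG}. The first part of the following addendum gives a stabilized form of this conclusion under our weaker hypotheses.

\begin{add}\label{add}
Under the assumptions of Theorem~\ref{thm_main} the following hold.
\begin{enumerate}
\item If $M$ immerses in $\R^k$, then $E\times\DD^k$ is homeomorphic over $X$ to $X\times M\times\DD^k$. In particular, this is true for $k=2n-1$.
\item If $T^v\cong q^*TM$ as vector bundles, then the homeomorphism of Theorem~\ref{thm_main} can be taken to be an isomorphism of smooth bundles.
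\end{enumerate}
\end{add}

\begin{remark}
Both proofs in \cite{FG} produce orbit equivalences between the geodesic flows of the fibers, one by Gromov's construction \cite{G1} and the other by structural stability. Under (H) there may be no such equivalence, because one fiber can contain a flat strip while another is negatively curved.

There is a second difficulty. The map from a unit tangent sphere to the Gromov boundary is injective only if distinct rays from a point diverge, and to our knowledge this has not been deduced from (H) in general. Bramham and de Pooter \cite{BP} extend Gromov's construction to a wide class of flows, and their map is injective exactly when divergence holds. Our proof does not use divergence. When $X$ is a point, it shows that closed manifolds without conjugate points which have isomorphic hyperbolic fundamental groups have homeomorphic unit tangent bundles.
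\end{remark}

\begin{remark}
The closest results after \cite{FG} are due to Bustamante, Farrell and Jiang. They trivialize the bundle of {\it open} manifolds $T^v\to X$ for fiber homotopically trivial $E$, assuming only that the abstract fiber admits nonpositive curvature and $n\ne3$ \cite[Theorem A]{BFJ1}. For $SE$ a hypothesis on the abstract fiber is not enough, by \cite[Theorem 1.6]{FG}. (Theorem~\ref{thm_sc} shows that the bundles constructed there have no fiberwise metric without conjugate points.) Metrics satisfying (H) are studied in \cite{BFJ2}, rationally and in Igusa's stable range.
\end{remark}

\section{The proof: an overview}

\subsection{Notation}
A closed manifold is a retract of a finite complex. Pulling $E$ back by the retraction, we may assume that $X$ is a finite complex. An object on a bundle over $X$ is called {\it smooth} if it is smooth on each fiber and all its derivatives are continuous on the total space. All constants will be independent of $b\in X$. For standard facts on hyperbolic and CAT(0) spaces we refer to \cite{BH}.

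We may assume that $q$ is smooth. By Dold's theorem $(p,q)$ has a fiber homotopy inverse $g\colon X\times M\to E$, which we also take to be smooth. Let $Y$ be the universal cover of $M$, let $\Gamma$ be its deck group, and let $\tilde E\to E$ be the pullback of $Y$ by $q$. The fiber $Y_b$ of $\tilde E$ is the universal cover of $M_b$. We have equivariant lifts $q\colon\tilde E\to Y$ and $g_b\colon Y\to Y_b$. By compactness they are uniformly Lipschitz, and $d(qg_by,y)$ and $d(g_bqx,x)$ are bounded. Hence they are quasi-isometries with uniform constants.

In $Y$ and in each $Y_b$ the exponential maps are diffeomorphisms and all geodesics minimize. We write $[x,z]$ for the segment from $x$ to $z$, $u(x,z)$ for its unit tangent vector at $x$, and $c_v$ for the geodesic with initial vector $v$. There is a constant $C_0$ such that
\begin{equation}\label{eq_dir}
|u(x,z)-u(x,z')|\le C_0\sqrt{d(z,z')}\qquad\text{if } d(x,z)\ge3,\ d(z,z')\le1 .
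\end{equation}
Indeed, Green's estimate for the Riccati equation (see \cite[Section 2]{Eb}) bounds the Hessian of $d(\cdot,z)$ uniformly outside the unit ball about $z$. The function $d(\cdot,z)-d(\cdot,z')$ is bounded by $d(z,z')$, and Taylor's formula on segments of length $\sqrt{d(z,z')}$ issuing from $x$ gives \eqref{eq_dir}.

Under (H) we fix $\delta$ so that Gromov products in every $Y_b$ satisfy
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta.$$
We put $\bar Y=Y\cup\partial Y$ and identify $\partial Y_b$ with $\partial Y$ by means of $q$. Denote by $v^+\in\partial Y$ the forward endpoint of $c_v$. By the Morse lemma $v\mapsto v^+$ is continuous on $S\tilde E$. For the same reason, if $x_k,z_k\in Y_{b_k}$, then
\begin{equation}\label{eq_lim}
u(x_k,z_k)\to v\ \text{ and }\ d(x_k,z_k)\to\infty\quad\Longrightarrow\quad qz_k\to v^+.
\end{equation}

\subsection{Scheme of the proof}
Write $S(\zeta)\subset D(\zeta)$ for the sphere and disc bundles of a vector bundle $\zeta$. We pass from $DE$ to $X\times DM$ by two kinds of steps. The first kind changes the base of the disc bundle from $E$ to $X\times M$.

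\begin{prop}\label{prop_A}
There is a smooth isomorphism $D(q^*TM)\to D(g^*T^v)$ of bundles over $X$ which commutes up to homotopy with the projections to $M$.
\end{prop}

The second kind keeps the base and changes the vector bundle.

\begin{prop}\label{prop_B}
There are homeomorphisms $D(T^v)\to D(q^*TM)$ and $D(g^*T^v)\to D(g^*q^*TM)$ over $X$ which are the identity on the zero sections.
\end{prop}

The two vector bundles in Proposition~\ref{prop_A} have the same total space, and in Section~\ref{sec_A} we find in it a compact set which is a disc bundle for both projections. Under (H) the radial vector fields must first be replaced by better ones. This is the main step, and it occupies Section~\ref{sec_pursuit}. Proposition~\ref{prop_B} is proved in Section~\ref{sec_B} with the help of cell-like maps. We first assume both propositions.

\begin{proof}[Proof of Theorem~\ref{thm_main} and Addendum~\ref{add}]
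The map $qg$ is homotopic to the projection, so $g^*q^*TM\cong X\times TM$. We obtain homeomorphisms over $X$
\begin{equation}\label{eq_chain}
DE\cong D(q^*TM)\cong D(g^*T^v)\cong X\times DM .
\end{equation}
They preserve the boundaries of the fibers, which proves the theorem. If $T^v\cong q^*TM$, then the two outer homeomorphisms can be replaced by smooth linear isometries. This gives part (2) of the addendum.

Let $\nu$ be the normal bundle of an immersion of $M$ in $\R^k$. The homeomorphism $D(q^*TM)\to X\times DM$ in \eqref{eq_chain} commutes up to homotopy with the projections to $M$. Hence it lifts to a homeomorphism between the pullbacks of $D(\nu)$. Since $TM\oplus\nu$ is trivial, these pullbacks are homeomorphic over $X$ to $E\times\DD^k$ and $X\times M\times\DD^k$. Whitney's immersion theorem allows $k=2n-1$.
\end{proof}

\section{Proof of Proposition~\ref{prop_A}}\label{sec_A}

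\subsection{Almost commuting vector fields}
As in \cite{FW,BFJ1}, consider
$$W=(\tilde E\times Y)/\Gamma .$$
Its points are written $(x,y)$, where $x\in Y_b$ and $y\in Y$, and its fibers over $X$ carry the product metrics. We call the sets $Y_b\times\{y\}$ {\it $1$-leaves} and the sets $\{x\}\times Y$ {\it $2$-leaves}. The exponential maps at the points $g_by$ identify $W$ with $g^*T^v$, and the fibers of this vector bundle are the $1$-leaves. The exponential maps at the points $qx$ identify $W$ with $q^*TM$, and now the fibers are the $2$-leaves. The corresponding norms and inward radial fields are
$$r_1=d(x,g_by),\quad R_1=u(x,g_by),\qquad r_2=d(y,qx),\quad R_2=u(y,qx).$$

The words {\it near infinity} mean outside a compact subset of $W$. Let $V$ be a bounded smooth vector field defined near infinity, with local flow $\phi_t$. We say that $V$ {\it lowers} a function $r$ if there is $T>0$ such that $r\circ\phi_T\le r-1$ near infinity. For a family of fields we require a common bound, a common $T$ and a common compact set.

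\begin{lemma}\label{lem_crit}
Suppose that a smooth Lipschitz function $r$, tending to infinity, and smooth fields $V_1,V_2$ are defined near infinity, that $V_i$ is tangent to the $i$-leaves, and that
\begin{enumerate}
\item $V_1$, $V_2$ and their first derivatives are bounded, and $[V_1,V_2]\to0$ at infinity;
\item both $V_1$ and $V_2$ lower $r$;
\item for $i=1,2$, the field $V_i$ is joined to $R_i$ by a smooth family of fields which are tangent to the $i$-leaves and lower $r_i$.
\end{enumerate}
Then the conclusion of Proposition~\ref{prop_A} holds.
\end{lemma}

\begin{proof}
We apply Gromov's averaging trick \cite{G1} twice. Let $\phi^i$ be the flow of $V_i$, and let $T_i$ be the time provided by (2). Near infinity put
$$\bar r=\frac1{T_1}\int_0^{T_1}r\circ\phi^1_s\,ds,\qquad \rho=\frac1{T_2}\int_0^{T_2}\bar r\circ\phi^2_t\,dt .$$
Then $d\bar r$ is bounded and $V_1\bar r\le-1/T_1$. By (1) and Gronwall's inequality, for bounded $s,t$ the field $(\phi^2_t)_*V_1-V_1$ and the distance between $\phi^1_s\phi^2_t$ and $\phi^2_t\phi^1_s$ tend to zero at infinity. The first fact gives $V_1\rho\le-1/T_1+o(1)$. The second gives
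$$V_2\rho=\frac1{T_1T_2}\int_0^{T_1}\bigl(r\circ\phi^1_s\phi^2_{T_2}-r\circ\phi^1_s\bigr)ds\le-\frac1{T_2}+o(1).$$
So both derivatives are negative near infinity.

Fix $i$. Average $r_i$ in the same way along each field of the family in (3). This gives a path of functions, each with negative derivative along the corresponding field. At one end the function is $r_i-\mathrm{const}$. At the other end it has negative derivative along $V_i$, and we continue the path linearly to $\rho$. The functions $\rho_\lambda$ on the resulting path tend to infinity uniformly in $\lambda$. Their gradients $\nabla^i\rho_\lambda$ along the $i$-leaves do not vanish outside a fixed compact set.

Choose $R$ large, and count this compact set as a part of every sublevel set $\{\rho_\lambda\le R\}$. The time dependent field
$$-(\partial_\lambda\rho_\lambda)\,\nabla^i\rho_\lambda/|\nabla^i\rho_\lambda|^2,$$
cut off away from $\{\rho_\lambda=R\}$, generates an isotopy of $W$ over $X$. It carries a disc bundle $\{r_i\le\mathrm{const}\}$ onto $Z=\{\rho\le R\}$. Taking $i=1$ and $i=2$ we get $D(g^*T^v)\cong Z\cong D(q^*TM)$. The two projections $W\to M$ are homotopic along the segments $[qx,y]$, and the last assertion of the proposition follows.
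\end{proof}

\subsection{The case (F)}
For a single pair of spaces the next lemma is due to Kleiner and Hruska; see \cite{Hr,HK}. We need a constant that is uniform in $b$.

\begin{lemma}\label{lem_flat}
Under \textup{(F)} there is $K$ such that $q[x,z]$ lies in the $K$-neighborhood of $[qx,qz]$ for all $b$ and all $x,z\in Y_b$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Sections 3.1 and 4.1]{HK}. There is an invariant family of flats in $Y$, consisting of finitely many orbits, such that each flat has cocompact stabilizer and no two are at finite Hausdorff distance. Moreover, $Y$ has the relative fellow traveller property. It implies that a quasi-geodesic can be cut into pieces whose endpoints are close to the geodesic $\sigma$ with the same endpoints, and each of which stays close either to $\sigma$ or to a single flat of the family. The bounds depend only on the quasi-geodesic constants. We apply this to $q[x,z]$, and it remains to treat a piece $q[x',z']$ which is close to a flat $F$.

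Let $A\cong\Z^j$ be a subgroup of $\Gamma$ which acts on $F$ as a lattice of translations. We fix $A$ and a basis of $A$ for one flat in each orbit, and we may assume that $F$ is such a flat. By the flat torus theorem, $A$ also acts as a lattice on a flat $F_b\subset Y_b$. The translation lengths of the basis elements in $Y_b$ are uniformly bounded. Hence these elements move the points of $q(F_b)$ a uniformly bounded distance. The set of all points of $Y$ with this property is cocompact under the centralizer of $A$. The centralizer preserves $F$, because it sends $F$ to flats at finite Hausdorff distance. Therefore $q(F_b)$ is uniformly close to $F$, and by equivariance $q|_{F_b}$ is uniformly close to an affine isomorphism $F_b\to F$.

It follows that $x'$ and $z'$ are uniformly close to $F_b$. By convexity $[x',z']$ is close to a segment in $F_b$, so $q[x',z']$ is close to a segment in $F$. The endpoints of the latter segment are close to $\sigma$, and hence so is the whole segment.
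\end{proof}

Now take $r=r_2$ and $V_i=R_i$ in Lemma~\ref{lem_crit}. Condition (3) holds with the constant families. The derivative of $u(x,z)$ in $x$ is bounded for $d(x,z)\ge1$, and in nonpositive curvature its derivative in $z$ has norm at most $1/d(x,z)$. Only derivatives of the second kind enter the bracket, so (1) holds. If $x'\in[x,g_by]$, then Lemma~\ref{lem_flat} gives
$$r_2(x',y)\le r_2(x,y)-d(qx,qx')+\mathrm{const},$$
which yields (2). This proves Proposition~\ref{prop_A} under (F).

\subsection{The case (H)}
Here we have no reason to expect that $[R_1,R_2]\to0$. We use the following substitute for $R_1$.

\begin{lemma}\label{lem_pursuit}
Under \textup{(H)} there are $T>0$ and a continuous family $U^\lambda$, $\lambda\in[0,1]$, of unit vector fields, defined near infinity and tangent to the $1$-leaves, such that
\begin{enumerate}
\item $U^0=R_1$;
\item $U^1(x,y)$ extends continuously to $y\in\partial Y$;
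\item if $(x(0),y)$ lies outside a fixed compact subset of $W$, and a $C^1$ path $x(t)$, $0\le t\le T$, satisfies $|\dot x-U^\lambda(x,y)|\le1/4$ for some fixed $\lambda$, then $r_1(x(T),y)\le r_1(x(0),y)-1$.
\end{enumerate}
\end{lemma}

We also need a distance function with continuous horofunctions. The Green metric of a simple random walk on $\Gamma$ is quasi-isometric to a word metric. By Ancona's theorems it is additive up to a bounded error along quasi-geodesics, and its horofunction boundary is $\partial\Gamma$; see \cite{An,BHM}. Spread it over $Y\times Y$ using a smooth equivariant partition of unity on $Y$, indexed by $\Gamma$ and with compact supports. We obtain a smooth, symmetric, invariant Lipschitz function $\hat d\ge0$ with the following properties.
\begin{enumerate}
\item[(G1)] $C^{-1}d-C\le\hat d\le Cd+C$ for some $C$.
\item[(G2)] $|\hat d(y,y')+\hat d(y',y'')-\hat d(y,y'')|$ is bounded in terms of $d(y',[y,y''])$.
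\item[(G3)] $\beta_\xi(y,y')=\hat d(y,\xi)-\hat d(y',\xi)$ extends to a continuous function of $(y,y',\xi)\in Y\times Y\times\bar Y$.
\end{enumerate}
From now on $r(x,y)=\hat d(qx,y)$, and $\Lambda$ is a Lipschitz constant of $r$.

\begin{proof}[Proof of Proposition~\ref{prop_A} under \textup{(H)}, assuming Lemma~\ref{lem_pursuit}]
The space $(\tilde E\times\bar Y)/\Gamma$ is compact. So by property (2) the field $U^1$ is uniformly continuous in $x$, and its oscillation as $y$ ranges over a unit ball tends to zero at infinity. Put
$$V_1(x,y)=\iint k_b(x,x')\,k(y,y')\,P_{x',x}U^1(x',y')\,dx'dy',$$
where $P$ is parallel transport and $k_b,k$ are smooth invariant probability kernels supported close to the diagonal. If the supports are thin enough, then $|V_1-U^1|\le1/4$ near infinity. The first derivatives of $V_1$ are bounded. Its derivative in $y$ tends to zero, because $\int d_yk(y,y')\,dy'=0$.

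Approximate the family $U^\lambda$ within $1/4$ by a smooth family, and join the ends of that family linearly to $R_1$ and $V_1$. By property (3) the resulting family lowers $r_1$.

Next, follow $V_1$ from $x$ for time $jT$ to a point $x'$, and then follow $[x',g_by]$. Near infinity the $1$-Lipschitz function $d(\cdot,g_by)$ decreases linearly along this path, up to a bounded error. So the path is a quasi-geodesic with constants independent of $j$. The Morse lemma and (G2) give
$$r(x',y)\le r(x,y)-\hat d(qx,qx')+\mathrm{const}.$$
Choosing $j$ large, we see that $V_1$ lowers $r$.

Finally, apply the same construction to the bundle $M$ over a point, with $q=g=\mathrm{id}$. It yields a field $V(y,y')\in T_yY$, and we put $V_2(x,y)=V(y,qx)$. This field has the corresponding properties for the $2$-leaves, with the same function $r$. The bracket $[V_1,V_2]$ involves only the derivative of $V_1$ in $y$ and that of $V_2$ in $x$, so it tends to zero. Lemma~\ref{lem_crit} applies.
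\end{proof}

\section{Proof of Lemma~\ref{lem_pursuit}}\label{sec_pursuit}

The point $x$ will pursue a target which lies on the way to $y$ and moves when $x$ does. We arrange that the target runs almost straight away from $x$ whenever it is not running slowly.

\subsection{The flow space}
We use a version of the flow space of Gromov and Mineyev \cite{G2,Mi}. Let $\Omega$ be the set of triples $\omega=(\eta,\xi,h)$, where $\eta,\xi\in\bar Y$ are not one and the same point of $\partial Y$, and $h\colon Y\to\R$ satisfies $h(y)-h(y')=\beta_\xi(y,y')$. Evaluating $h$ at a base point $o$ identifies $\Omega$ with an open subset of $\bar Y\times\bar Y\times\R$. The action of $\Gamma$ on $\Omega$ is continuous by (G3), and it commutes with the flow
$$\psi^t(\eta,\xi,h)=(\eta,\xi,h+t).$$

By (G2), if $y$ precedes $y'$ on a geodesic from $\eta$ to $\xi$, then $h(y)-h(y')=\hat d(y,y')+O(1)$. On a compact subset of $\Omega$ both $h(o)$ and the distance from $o$ to such a geodesic are bounded. Together these facts show that the action is proper. It is free since $\Gamma$ is torsion free.

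Let $\Omega_\infty\subset\Omega$ be the closed subset where $\eta,\xi\in\partial Y$. There $h$ has a zero on each geodesic from $\eta$ to $\xi$, so the space
$$\F=X\times(\Omega_\infty/\Gamma)$$
is compact. A {\it track} is a continuous equivariant map
$$m\colon X\times\Omega_\infty\to\tilde E,\qquad m_b(\omega)\in Y_b,$$
which has a continuous derivative $\dot m$ along the flow. When $(b,\omega)$ is fixed we write $m(t)=m_b(\psi^t\omega)$. By compactness of $\F$, the point $qm_b(\omega)$ is at bounded distance from a zero of $h$ on a geodesic from $\eta$ to $\xi$. Hence the curves $m(t)$ are quasi-geodesics from $\eta$ to $\xi$, with constants depending only on $m$.

The {\it defect} of a track is the function
$$\dft_m(b,\omega)=\max\bigl\{|\dot m|+\langle\dot m,v\rangle:\ v\in S_{m_b(\omega)}Y_b,\ v^+=\eta\bigr\}.$$
It is nonnegative and upper semicontinuous on $\F$.

\begin{lemma}\label{lem_track}
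For every $\eps>0$ there is a track with $\dft_m\le\eps$ everywhere.
\end{lemma}

\subsection{The pursuit fields}
We prove Lemma~\ref{lem_pursuit} assuming Lemma~\ref{lem_track}. Take a track with $\dft_m\le1/(10\Lambda)$. On the closed subset of $\Omega$ formed by the triples $(\eta,y,\hat d(\cdot,y))$ with $y\in Y$, set $m_b=g_by$. Equivariant maps $X\times\Omega\to\tilde E$ over $X$ are the sections of a bundle with fiber $\R^n$ over the metrizable space $X\times(\Omega/\Gamma)$. So $m$ extends to a continuous equivariant map on $X\times\Omega$.

For $N>0$ and $r(x,y)\ge N$ define
$$\omega^\lambda(x,y)=\bigl(qx,\ y,\ \hat d(\cdot,y)-\lambda(r(x,y)-N)\bigr),$$
$$U^\lambda(x,y)=u\bigl(x,m_b(\omega^\lambda(x,y))\bigr).$$
The third entry $h$ of $\omega^\lambda$ satisfies $h(qx)\ge N$ and $h(y)\le\mathrm{const}$. Thus $|h|$ is uniformly bounded at some point of $[qx,y]$, and all these triples lie in a cocompact subset of $\Omega$ which does not depend on $N$. On this subset $h(qm_b(\omega))$ is bounded. So $m_b(\omega^\lambda)\ne x$ when $N$ is large, and $U^\lambda$ is well defined.

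Property (1) holds by the choice of the extension. For $\lambda=1$ we have $h=\beta_y(\cdot,qx)+N$, and property (2) follows from (G3).

Put $T=4\delta+2$, and suppose that property (3) fails for every large $N$. Then for $N=k$ there are $b_k$, $\lambda_k$, $y_k$ and a path $x_k(t)$ violating it, with $r(x_k(0),y_k)\ge2k$. Translate by $\Gamma$ and pass to a subsequence so that $b_k$ converges and
$$\omega^{\lambda_k}(x_k(0),y_k)=(qx_k(0),y_k,h_k)\longrightarrow\omega=(\eta,\xi,h)\in\Omega .$$
Since $h_k(qx_k(0))\ge k$, the point $\eta$ lies in $\partial Y$, and $qx_k(t)\to\eta$ uniformly on $[0,T]$. The third entry of $\omega^{\lambda_k}(x_k(t),y_k)$ is $h_k+s_k(t)$, where
$$s_k(t)=\lambda_k\bigl(r(x_k(0),y_k)-r(x_k(t),y_k)\bigr),\qquad|\dot s_k|\le2\Lambda\lambda_k .$$

If $\xi\in\partial Y$, put $z_k(t)=m_{b_k}(\psi^{s_k(t)}\omega)$. If $\xi\in Y$, then convergence of $h_k$ forces $k\lambda_k$ to be bounded. In that case $s_k\to0$, and we put $z_k(t)=m_{b_k}(\omega)$. In both cases the distance from $z_k(t)$ to the actual target $m_{b_k}(\omega^{\lambda_k}(x_k(t),y_k))$ tends to zero uniformly in $t$. By \eqref{eq_dir},
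$$|\dot x_k-u(x_k,z_k)|\le1/4+o(1).$$

Consider
$$f_k(t)=d(x_k(t),z_k(t))-d(x_k(0),z_k(t)).$$
The motion of $x_k$ contributes at most $-3/4+o(1)$ to $\dot f_k$. The motion of $z_k$ contributes nothing if $\xi\in Y$, and otherwise it contributes
$$\dot s_k\,\bigl\langle\dot m,\ u(z_k(t),x_k(0))-u(z_k(t),x_k(t))\bigr\rangle .$$
By \eqref{eq_lim}, every limit $v$ of the two unit vectors in this formula has $v^+=\eta$. So for both of them $|\dot m|+\langle\dot m,\cdot\rangle$ lies between $0$ and $1/(10\Lambda)+o(1)$, uniformly in $t$. The contribution is therefore at most $1/5+o(1)$. We conclude that $f_k(T)\le-T/2$ for large $k$.

Abbreviate $x=x_k(0)$, $x'=x_k(T)$, $z=z_k(T)$ and $w=g_{b_k}y_k$. The points $qz$ stay in a compact set, and the segments $[qx,y_k]$ meet a compact set. By the Morse lemma $z$ stays at bounded distance from $[x,w]$. Since $d(x,z)\to\infty$, we get $(z|w)_x\to\infty$. As $d(x,x')\le2T$, it follows that $(x'|w)_x\ge(x'|z)_x-\delta$ for large $k$. In other words,
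$$d(x,w)-d(x',w)\ge d(x,z)-d(x',z)-2\delta\ge T/2-2\delta=1 .$$
This contradicts the choice of $x_k$. So Lemma~\ref{lem_pursuit} is reduced to Lemma~\ref{lem_track}.

\subsection{Tracks that almost minimize}

\begin{lemma}\label{lem_heat}
There is $\Lambda_0$ with the following property. For every $\eps>0$ there is a track $m$ with $|\dot m|\le\Lambda_0$ such that, for all sufficiently large $L$ and all $(b,\omega)$,
\begin{equation}\label{eq_eff}
\int_0^L|\dot m|\,dt\le d(m(0),m(L))+\eps L .
\end{equation}
\end{lemma}

\begin{proof}
A continuous equivariant map $X\times\Omega_\infty\to\tilde E$ over $X$ exists, again as a section of an $\R^n$-bundle. Embed the fibers of $E$ smoothly in a Euclidean space, mollify the induced map $\F\to E$ along the flow, and project back. This gives a track $m^0$ with continuous derivatives of all orders along the flow. Let $\Lambda_0=\max|\dot m^0|$.

\begin{claim}\label{claim}
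There are $\kappa>0$ and $L_0$ such that every curve $c\colon[0,L]\to Y_b$ with $L\ge L_0$, $|\dot c|\le\Lambda_0$ and $\int_0^L|\nabla_t\dot c|\,dt\le\kappa$ has length at most $d(c(0),c(L))+\eps L$.
\end{claim}

To see this, take $L_0>(6+4\delta)/\eps$ and $\kappa\le\eps/2$. The speed varies by at most $\kappa$, so we may assume that it is everywhere at least $\eps/2$. Cut $[0,L]$ into $J$ intervals with lengths in $[L_0,2L_0]$, and let $x_0,\dots,x_J$ be the images of their endpoints. If $\kappa$ is small, Gronwall's inequality shows that on time intervals of length at most $4L_0$ the curve is $C^1$ close to a geodesic. Since geodesics minimize, we can arrange that its length on such an interval exceeds the distance between the endpoints by at most $1$.

Then $(x_{j-1}|x_{j+1})_{x_j}\le1$ and $d(x_{j-1},x_j)>2+2\delta$. By induction $(x_0|x_{j+1})_{x_j}\le1+\delta$. Indeed, the preceding case gives $(x_0|x_{j-1})_{x_j}>1+\delta$, and we apply the inequality defining $\delta$. Summing over $j$, the length of $c$ exceeds $d(x_0,x_J)$ by at most $(3+2\delta)J\le\eps L$. This proves the claim.

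Now we run the harmonic map heat flow \cite{ES}
$$\partial_\tau m^\tau=\nabla_t\dot m^\tau$$
on each curve $m^0(t)$, $t\in\R$. (For closed curves see \cite{Ot}, and for harmonic maps along the leaves of a foliation see \cite{G3}.) After embedding the compact fiber in a Euclidean space this is a semilinear heat equation. For a short time it has a unique solution with bounded derivatives. Since $\nabla_\tau\dot m^\tau=\nabla_t\nabla_t\dot m^\tau$, no curvature term appears in the formulas
\begin{equation}\label{eq_bochner}
(\partial_\tau-\partial_t^2)\tfrac12|\dot m^\tau|^2=-|\nabla_t\dot m^\tau|^2,\qquad(\partial_\tau-\partial_t^2)\sqrt{|\dot m^\tau|^2+\theta}\le0,
\end{equation}
where $\theta>0$ is any constant. The maximum principle gives $|\dot m^\tau|\le\Lambda_0$. Hence the solution exists for all $\tau$, with uniform bounds on all derivatives for bounded $\tau$. These bounds and uniqueness imply that the solution is equivariant, is compatible with $\psi^t$, and depends continuously on $(b,\omega)$ together with its derivatives. So each $m^\tau$ is a track.

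Let $\mu$ be a $\psi$-invariant probability measure on $\F$, and put
$$\ell(\tau)=\int|\dot m^\tau|\,d\mu,\qquad a(\tau)=\int|\nabla_t\dot m^\tau|^2d\mu .$$
Derivatives along the flow have zero integral. Thus \eqref{eq_bochner} shows that $\ell$ is nonincreasing and that $\int_0^\infty a\,d\tau\le\Lambda_0^2$.

Regard $\Delta_L=d(m^0(0),m^0(L))$ as a function on $\F$. By the Morse lemma there is $C_1$ such that
\begin{equation}\label{eq_add}
0\le\Delta_L+\Delta_{L'}\circ\psi^L-\Delta_{L+L'}\le C_1 .
\end{equation}
Hence $\sigma(\mu)=\lim_{L\to\infty} L^{-1}\int\Delta_L\,d\mu$ exists, and for every $L>0$
$$\sigma(\mu)\le\frac1L\int\Delta_L\,d\mu\le\sigma(\mu)+\frac{C_1}L.$$

Put $K=\Lambda_0/\eps$. Independently of $\mu$, choose $\tau_0<\tau_1$ so that
$$K\sqrt{\tau_0}\ge\max\{L_0,C_1/\eps\},\qquad\frac{K\Lambda_0}{\sqrt{\log(\tau_1/\tau_0)}}\le\frac{\kappa\eps}{\Lambda_0}.$$
Some $\tau\in[\tau_0,\tau_1]$ satisfies $\tau a(\tau)\le\Lambda_0^2/\log(\tau_1/\tau_0)$. Let $L=K\sqrt\tau$. The $\mu$-mean of $\int_0^L|\nabla_t\dot m^\tau|\,dt$ is at most $L\sqrt{a(\tau)}\le\kappa\eps/\Lambda_0$. So Claim~\ref{claim} applies to $m^\tau|_{[0,L]}$ outside a set of measure at most $\eps/\Lambda_0$. Also
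$$\int d(m^\tau,m^0)\,d\mu\le\int_0^\tau\sqrt{a(\tau')}\,d\tau'\le\Lambda_0\sqrt\tau=\eps L .$$
Combining these estimates we get $L\,\ell(\tau)\le\int\Delta_L\,d\mu+4\eps L$. Therefore
$$\ell(\tau_1)\le\ell(\tau)\le\sigma(\mu)+5\eps .$$

Take $m=m^{\tau_1}$ and fix $L_1\ge C_1/\eps$. The continuous function $|\dot m|-\Delta_{L_1}/L_1$ has integral at most $5\eps$ for every invariant probability measure. Since $\F$ is compact, its averages over all sufficiently long orbit segments are at most $6\eps$. By \eqref{eq_add}, as $L\to\infty$,
$$\frac1{L_1}\int_0^L\Delta_{L_1}\circ\psi^t\,dt\le\Delta_L+\eps L+O(1)\le d(m(0),m(L))+\eps L+O(1).$$
This gives \eqref{eq_eff} with $8\eps$ in place of $\eps$, which suffices.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_track}}
We first make the defect small on average. Let $m$ be given by Lemma~\ref{lem_heat} for a number $\eps'$, and let $\theta\in(0,1)$. Both numbers will be chosen below.

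Fix $(b,\omega)$, a large $L$, and a ray $c$ in $Y_b$ ending at $\eta$. If $S$ is large enough, then every ray from a point of $m([0,L])$ to $\eta$ meets a ball about $c(S)$ whose radius depends only on $\delta$. This ball has a $\theta$-net $x_1,\dots,x_J$, where $J$ is bounded in terms of $\theta$, independently of $m$. The quantities
$$|\dot m|+\langle\dot m,u(m,x_j)\rangle=|\dot m|-\frac d{dt}d(x_j,m(t))$$
are nonnegative. So \eqref{eq_dir} gives, for $0\le t\le L$,
$$\dft_m(b,\psi^t\omega)\le C_0\Lambda_0\sqrt\theta+\sum_{j=1}^J\Bigl(|\dot m|-\frac d{dt}d(x_j,m(t))\Bigr).$$
The curve $m(t)$ is a quasi-geodesic coming from $\eta$. Hence, for large $S$,
$$d(x_j,m(L))-d(x_j,m(0))\ge d(m(0),m(L))-C_m,$$
where $C_m$ depends only on $m$. Integrating and using \eqref{eq_eff}, we obtain
$$\frac1L\int_0^L\dft_m\circ\psi^t\,dt\le C_0\Lambda_0\sqrt\theta+J(\eps'+C_m/L).$$
Choose $\theta$, then $\eps'$, and then $L$, so that the right side is less than $\eps$.

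Being upper semicontinuous, $\dft_m$ is the limit of a decreasing sequence of positive continuous functions on $\F$. By monotone convergence and compactness, one of them, say $\varphi$, has average less than $\eps$ on every orbit segment of length $L$.

Now we slow the track down where $\varphi$ is large. On a given orbit put $\Phi(t)=\int_0^t\varphi\circ\psi^s\,ds$, and define $\alpha(t)$ by
$$\Phi(\alpha(t))=\frac1L\int_0^L\Phi(t+s)\,ds .$$
This definition does not depend on the choice of the origin on the orbit. Differentiating, we find $0<\dot\alpha(t)\,\varphi\circ\psi^{\alpha(t)}<\eps$. Therefore $m'(t)=m(\alpha(t))$ defines a track, and
$$\dft_{m'}\circ\psi^t=\dot\alpha(t)\,\dft_m\circ\psi^{\alpha(t)}<\eps .$$
This proves Lemma~\ref{lem_track}, and with it Lemma~\ref{lem_pursuit} and Proposition~\ref{prop_A}. \qed

\section{Proof of Proposition~\ref{prop_B}}\label{sec_B}

\subsection{The case (F)}
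For $v\in S_xY_b$ put
$$\Theta(v)=\lim_{t\to\infty}u(qx,qc_v(t)).$$
By Lemma~\ref{lem_flat} and triangle comparison, the terms with parameters $t<t'$ differ by $O(1/t)$. So the limit is uniform and defines a continuous map $S(T^v)\to S(q^*TM)$ over $E$. The path $qc_v(t)$, $t\ge0$, stays within $K$ of the ray with initial vector $\Theta(v)$. If $v,v'\in S_xY_b$ have the same image, then $c_v$ and $c_{v'}$ come within bounded distance of each other arbitrarily far from $x$, and so $v=v'$. By invariance of domain $\Theta$ is a homeomorphism on each sphere. Its radial extension, and the pullback of that extension by $g$, are the required maps.

\subsection{The case (H)}
A nonempty compact subset of a manifold is {\it cell-like} if it is null-homotopic in each of its neighborhoods. A map is {\it cell-like} if the preimage of every point is cell-like. The following observation takes the place of divergence.

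\begin{lemma}\label{lem_ce}
For each $x\in Y_b$ the map $S_xY_b\to\partial Y$, $v\mapsto v^+$, is cell-like. The same is true for $Y$.
\end{lemma}

\begin{proof}
The preimage $Q$ of a point $\xi$ is compact and nonempty. Fix $v_0\in Q$. By hyperbolicity there is $K$ such that, for all $v\in Q$ and $t\ge0$, the point $c_v(t)$ lies in the closed ball $B_t$ of radius $K$ about $c_{v_0}(t)$. For $t>K$ the inclusion of $Q$ factors as
$$Q\xrightarrow{\ v\mapsto c_v(t)\ }B_t\xrightarrow{\ u(x,\cdot)\ }S_xY_b .$$
The ball $B_t$ is contractible, because there are no conjugate points. By \eqref{eq_lim}, its image lies in any given neighborhood of $Q$ once $t$ is large.
\end{proof}

We will use three classical results.
\begin{enumerate}
\item[(T1)] A finite dimensional cell-like image of a closed manifold is an ANR, and its product with $\R^2$ is a manifold. The second assertion is due to Daverman \cite{Da} in dimensions at least $3$. In lower dimensions the image is itself a manifold, by Moore's theorem.
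\item[(T2)] A cell-like map between closed manifolds of the same dimension $\ge5$ is a uniform limit of homeomorphisms \cite{Si}.
\item[(T3)] The homeomorphism group of a closed manifold is locally contractible \cite{EK}.
\end{enumerate}
The last two combine in a standard way into a statement about families.

\begin{lemma}\label{lem_approx}
Let $P,P'$ be topological bundles over a finite complex $X$, with closed manifolds of the same dimension $\ge5$ as fibers. Let $c\colon P\to P'$ be a map over $X$ which is cell-like on each fiber. Then there is a continuous family $h_t\colon P\to P'$, $0<t\le1$, of homeomorphisms over $X$ which converges uniformly to $c$ as $t\to0$.
\end{lemma}

\begin{proof}
Fix a metric on $P'$ and finitely many charts of the two bundles. The supremum metric on a space of homeomorphisms is invariant under precomposition. So the local contractibility in (T3) is uniform.

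Consequently, for each $\eps>0$ there is $\eps'>0$ with the following property. If $\sigma$ is a simplex of a sufficiently fine subdivision of $X$, then each family of homeomorphisms over $\partial\sigma$ which is $\eps'$-close to $c$ extends to a family over $\sigma$ which is $\eps$-close to $c$. Indeed, $c$ is almost constant over $\sigma$ in a chart, so the given family has small diameter.

Start with (T2) over the vertices and use induction over the skeleta, choosing the finitely many tolerances before the subdivision. This gives homeomorphisms over $X$ arbitrarily close to $c$. Now apply the same induction to $X\times[0,1]$ relative to its ends. It shows that two homeomorphisms which are close enough to $c$ are isotopic through homeomorphisms $\eps$-close to $c$. Concatenating such isotopies gives $h_t$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop_B}. Put
$$B=E,\qquad\zeta=T^v,\qquad\zeta'=q^*TM,\qquad P'=(\tilde E\times\partial Y)/\Gamma .$$
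For the second homeomorphism, take $B=X\times M$ and pull $\zeta$, $\zeta'$ and $P'$ back by $g$. In either case the endpoints of rays define maps over $B$
$$S(\zeta)\xrightarrow{\ c\ }P'\xleftarrow{\ c'\ }S(\zeta'),$$
which are cell-like by Lemma~\ref{lem_ce}. The boundary $\partial Y$ is finite dimensional \cite{G2,BM}. The fibers of $P'\to X$ are locally homeomorphic to $\R^n\times\partial Y$, so by (T1) they are closed manifolds of dimension $2n-1$.

If $n=2$, then $c$ and $c'$ are fiber homotopy equivalences of circle bundles over $B$. The group $O(2)$ is homotopy equivalent to the space of self homotopy equivalences of the circle. Hence $\zeta\cong\zeta'$, and we are done.

If $n\ge3$, then Lemma~\ref{lem_approx} gives families $h_t\to c$ and $h'_t\to c'$. Define $H\colon D(\zeta)\to D(\zeta')$ to be the identity on the zero section, and put
$$H(tv)=t\cdot(h'_t)^{-1}h_t(v),\qquad|v|=1,\quad0<t\le1 .$$
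This is a bijection over $X$. Since $c$ and $c'$ are maps over $B$, the distance between the foot points of $v$ and of $(h'_t)^{-1}h_t(v)$ tends to zero uniformly as $t\to0$. Therefore $H$ is continuous, and by compactness it is a homeomorphism. \qed

\section{Final remarks}

Theorem~\ref{thm_main} keeps an assumption on the fundamental group, and we have not been able to remove it.

\begin{question}
Is $SE\to X$ topologically trivial for every fiber homotopically trivial bundle that has a fiberwise metric without conjugate points? Is this true at least in nonpositive curvature?
\end{question}

In nonpositive curvature the radial fields always satisfy conditions (1) and (3) of Lemma~\ref{lem_crit}. What is missing is a function that both of them lower. The comparison of tangent spheres in Section~\ref{sec_B} would also need a new argument, since the visual boundary of a CAT(0) space is in general not determined by a group acting on it geometrically \cite{CK}. Finally, our method does not remove the factor $\DD^k$ from Addendum~\ref{add}, and we do not know the smallest $k$ that works.

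\end{document}
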